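\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\Ttwo}{{\bf T}^2}
\newcommand{\Tthree}{{\bf T}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qed}{\hfill\rule{.07in}{.1in}\vspace{1ex}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\numberwithin{equation}{section}

\title{Sharp conditions for travelling wave tori\\ under lattice symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a weak perturbation reduces the Euclidean symmetry of an excitable medium to that of a square lattice, travelling waves are described by invariant two-tori of the center bundle equations. Charette and LeBlanc obtained such tori for sufficiently smooth perturbations and Diophantine directions of propagation. We replace their condition by a criterion which applies to every $C^3$ perturbation and every irrational direction. Apart from a case of equality, it is necessary and sufficient for a torus to exist, at a distance of the order of the perturbation, for all small perturbation sizes. We then determine exactly the velocities $v$ for which the torus survives every perturbation in a given class. For $C^r$ perturbations, with $r\geq3$ an integer, the condition is $\inf_{k\neq0}|k|^{r-2}|k\cdot v|>0$. With fewer than three derivatives no direction qualifies. For $C^\infty$ perturbations the Diophantine condition is necessary, and irrationality does not suffice even for analytic ones.
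\end{abstract}

\section{Introduction}

Much of the behaviour of spiral waves in excitable media is dictated by the symmetry of the medium. Near a rotating or travelling wave, the dynamics reduce to ordinary differential equations for the position and orientation of the wave, and imperfections of the medium enter these equations as symmetry-breaking terms. Charette and LeBlanc \cite{CL} studied terms of size $\eps$ with the symmetry of a square lattice, and Kitanov and LeBlanc \cite{KL} extended the study to meandering waves.

There are two main theorems in \cite{CL}. The one on rotating waves rests on averaging over a single angle and involves no arithmetic. The one on travelling waves \cite[Theorem 5.1]{CL} gives a hyperbolic invariant two-torus near each simple zero of the averaged turning rate, provided the velocity $v$ of the wave is Diophantine and the perturbation is sufficiently smooth. That theorem says nothing about the flow on the torus, so one might expect irrationality of the direction to be enough. We show that this is false, and we find what is needed instead.

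For an individual $C^3$ system, Theorem \ref{main} reduces the question to two conditions. A cohomological equation must have a {\em continuous} solution, and the first-order deflection $c$ of the wave must lie between two explicit numbers $c_-\leq0\leq c_+$ determined by the nearby resonances. Theorem \ref{classes} then gives the exact arithmetic condition on $v$ for the classes $C^r$, $C^\infty$, analytic and trigonometric polynomial.

The difficulty is that the normal attraction is no stronger than the perturbation, while the frequencies depend on the normal variable. Sufficient conditions for persistence in such situations go back to Chenciner \cite{Ch} and to Bambusi and Gaeta \cite{BG}. The closest recent result is that of Massetti \cite{Mas}, who treats analytic twist maps near a Diophantine frequency, with dissipation as small as the perturbation. Novaes and Pereira \cite{NP} treat weakly hyperbolic tori when there is one fast angle, so that no small divisors occur. Sharp conditions for invariant graphs of dissipative twist maps are given in \cite{SW,KMW} in terms of the norm of the perturbation; ours concern instead the arithmetic of the frequency as dissipation and perturbation vanish together. The role of $C^3$ and of badly approximable numbers below parallels Herman's results for area-preserving maps \cite{He}.

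Several ingredients of the proof are classical. The constant $1/4$ in $c_\pm$ is the overdamping threshold for pendulum equations, found by Levi \cite{Le} and by Qian, Shen and Zhang \cite{QSZ}, and shown to be optimal by Martins \cite{Mar}. Averaging along a nearby periodic flow is an idea of Lochak \cite{Lo}. We also use Birkhoff's Lipschitz estimate for invariant graphs, and Riccati comparison as in the construction of Green bundles.

Section 2 introduces the equations and the numbers $c$ and $c_\pm$. In section 3 we average out all resonances but one. The main results are stated and interpreted in section 4, and section 5 contains examples in which the torus is destroyed. Appendices A and B prove the two theorems.

\section{Preliminaries}

Let $R_\varphi$ be the rotation by $\varphi$, and $J=R_{-\pi/2}$. The center bundle equations of \cite{CL} are
\begin{equation}\label{cb}
\dot\Psi=R_\varphi\big(V+\eps F^\Psi(\Psi,\varphi,\eps)\big),\qquad
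\dot\varphi=\omega+\eps F^\varphi(\Psi,\varphi,\eps),
\end{equation}
where $(\Psi,\varphi)\in\Tthree$ and $V\in\mathbb R^2\setminus\{0\}$. The lattice symmetry reads
\begin{equation}\label{sym}
F^{\Psi,\varphi}(-J\Psi,\varphi+\pi/2,\eps)=F^{\Psi,\varphi}(\Psi,\varphi,\eps).
\end{equation}
We take $\omega=0$ unless stated otherwise. We write $\av\cdot$ for the mean over $\Ttwo$ and $\|\cdot\|$ for the supremum norm, and set $M(\varphi)=\av{F^\varphi(\cdot,\varphi,0)}$.

\begin{hyp}\label{hyp}
The functions $F^\Psi,F^\varphi$ are of class $C^3$. The angle $\varphi^*$ satisfies $M(\varphi^*)=0$ and $\mu=M'(\varphi^*)\neq0$. The components of $v=R_{\varphi^*}V$ are rationally independent.
\end{hyp}

An {\em invariant torus} is an invariant set $\varphi={\cal T}(\Psi)$ with ${\cal T}$ continuous. Normal hyperbolicity is meant in the sense of Fenichel \cite{Fe}, in which normal and tangential rates are compared along each orbit.

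Put $v^\perp=R_{\pi/2}v$, $f=F^\varphi(\cdot,\varphi^*,0)$ and $G=R_{\varphi^*}F^\Psi(\cdot,\varphi^*,0)$. The equation
\begin{equation}\label{coh}
v\cdot\nabla u=f,\qquad \av u=0,
\end{equation}
in which $v\cdot\nabla$ is the derivative along $v$, has at most one continuous solution. When it has one, we define
\begin{equation}\label{cdef}
\lambda=\av{F^\varphi_\eps+u\,(F^\varphi_\varphi+\operatorname{div}G)},\qquad
c=\frac{\av G\cdot v^\perp}{|v|^2}-\frac\lambda\mu,
\end{equation}
with the derivatives of $F^\varphi$ taken at $(\Psi,\varphi^*,0)$.

Call an angle $\vartheta$ {\em resonant} if the lines in the direction $R_\vartheta v$ are closed in $\Ttwo$. Let $f_\vartheta(\Psi)$ be the mean of $f$ over the closed line through $\Psi$. With limits taken over resonant angles, define
\begin{equation}\label{Ldef}
\Lambda_\pm=\limsup_{\vartheta\to0^\pm}\frac{\max_\Psi(-v^\perp\cdot\nabla f_\vartheta)}{|\vartheta|}\in[0,\infty],
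\qquad c_\pm=\pm\frac{\mu^2}{4\Lambda_\pm},
\end{equation}
where $1/0=\infty$ and $1/\infty=0$.

Multiplying $\Psi$ or time by a non-zero constant changes none of $u$, $\lambda/\mu$, $c$, $c_\pm$. In all proofs and examples we therefore assume that $\Psi=(t,x)$ has period one in each component, that $v=(1,\alpha)$, and that $\mu<0$. We set
\[
D=\partial_t+\alpha\partial_x,\quad n=1+\alpha^2,\quad a=v^\perp\cdot G,\quad \phi=\varphi-\varphi^*,
\]
and, when $u$ exists, $w=nu+a-\av a$ and $\gamma=nc$. All the lemmas below assume that $u$ exists.

\begin{lem}\label{red}
Near $\phi=0$, take $t$ as the time and $y=dx/dt-\alpha$ as a coordinate in place of $\phi$. Then $y=n\phi+\eps a+O(\phi^2+\eps^2)$, and (\ref{cb}) becomes
\begin{equation}\label{ode}
\dot x=\alpha+y,\qquad \dot y=\eps H(t,x,y,\eps),
\end{equation}
with $H$ of class $C^2$. At $y=\eps=0$ we have $H=Dw$, and $b_1=H_y$, $b_0=H_\eps$ satisfy
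\begin{equation}\label{means}
\av{b_1}=\mu,\qquad \av{b_1(\gamma+w)+b_0}=0 .
\end{equation}
\end{lem}

\pf Let $(X_1,X_2)$ be the right side of the first equation in (\ref{cb}). Then $y=Y(\phi)+\eps A$, where $Y(\phi)=\tan(\phi+\arctan\alpha)-\alpha$ and
\[
A=\frac{\det(V,F^\Psi)}{(R_\varphi V)_1X_1}\in C^3 .
\]
We have $Y'(0)=n$, and $A=a$ at $\phi=\eps=0$. Differentiating along solutions gives
\[
H=KF^\varphi+DA+yA_x,\qquad K=(Y'+\eps A_\phi)/X_1 .
\]
At $y=\eps=0$ this is $nf+Da=Dw$. At $\eps=0$ we have $\av H=KM$, which gives $\av{b_1}=\mu$.

Now put $\phi=\eps z$ with $z=u-\lambda/\mu$, so that $y=\eps(\gamma+w)+O(\eps^2)$. The terms of order $\eps$ in $H$ give, with a constant $k_0$,
\begin{align*}
b_1(\gamma+w)+b_0={}&n(F^\varphi_\varphi z+F^\varphi_\eps)+f(k_0z+A_\phi-nG_1)\\
&+zDA_\phi+DA_\eps+(nz+a)a_x .
\end{align*}
Since $Dz=f$, the terms $fz$, $fA_\phi+zDA_\phi$, $DA_\eps$ and $aa_x$ have mean zero. Also $\av{za_x-fG_1}=\av{u(a_x+DG_1)}=\av{u\operatorname{div}G}$. By (\ref{cdef}) the total mean is zero. \qed

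From now on dots denote $d/dt$, and $H$ is cut off away from $y=0$ so that the flow is defined on the whole cylinder.

\begin{lem}\label{area}
There is $y_0>0$ such that, for small $\eps>0$, the following hold in $|y|\leq y_0$.
\begin{enumerate}
\item[(a)] The Jacobian of the flow along an arc of duration $T\geq0$ is at most $Ce^{\eps\mu T/2}$.
\item[(b)] There is at most one invariant torus, and it is Lipschitz. The set of $\eps$ for which it exists is relatively closed, and the torus depends continuously on $\eps$ in this set.
\end{enumerate}
\end{lem}

\pf The Jacobian is $\exp(\eps\int H_y\,dt)$. By unique ergodicity there is $T_0$ such that $b_1$ has mean at most $3\mu/4$ on every segment of slope $\alpha$ and duration $T_0$. For small $y_0$ and $\eps$, the mean of $H_y$ on arcs of duration $T_0$ is then at most $\mu/2$. This proves (a). The region between two invariant tori therefore has area zero, which gives uniqueness.

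The flow on an invariant torus preserves the order of the lifted $x$-coordinates. The maps for times $\pm1$ are within $O(\eps)$, in $C^1$, of $(x,y)\mapsto(x\pm(\alpha+y),y)$. So two points of a section $t=\mbox{const}$ with $\Delta x>0$ satisfy $\Delta x\pm\Delta y+C\eps(\Delta x+|\Delta y|)>0$, whence $|\Delta y|\leq2\Delta x$. Invariance then gives a uniform Lipschitz bound in $t$. The rest of (b) follows from the Arzel\`a--Ascoli theorem and uniqueness. \qed

\section{Averaging near a rational direction}

For a reduced fraction $p/q$ with $q\geq 1$, put
\[
\delta=\alpha-\frac pq,\qquad \theta=x-\frac pq\,t,\qquad
P\Phi(t,x)=\frac1q\int_0^q\Phi(t+s,x+ps/q)\,ds .
\]
The function $P\Phi$ depends only on $\theta$, has period $1/q$, and has mean $\av\Phi$. Primes on such functions denote $d/d\theta$. Let $\osc\Phi$ be the supremum of $|\Phi(t,x)-\Phi(t,\tilde x)|$ over $|x-\tilde x|\leq1/q$. Then $\|P\Phi-\av\Phi\|\leq\osc\Phi$. Each derivative of $P\Phi$ vanishes somewhere in every period, so for $\Phi\in C^r$ and $q\to\infty$,
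\begin{equation}\label{decay}
\|(P\Phi)^{(j)}\|\leq q^{j-r}\|P\partial_x^r\Phi\|=o(q^{j-r}),\qquad 1\leq j\leq r .
\end{equation}
This also holds for $j=0$ if $\av\Phi=0$. If $R_\vartheta v$ has slope $p/q$, then $v^\perp\cdot\nabla f_\vartheta=(1+\alpha p/q)(Pf)'$, and $-\delta\sim n\vartheta$ as $\vartheta\to0$. Hence
\begin{equation}\label{L2}
\Lambda_\pm=n^2\limsup_{p/q\to\alpha^\pm}\frac{\max(-(Pf)')}{|\delta|}.
\end{equation}

We call $p/q$ {\em admissible} for $\eps$ if
\[
q^2\eps\leq1\qquad\mbox{and}\qquad q^2\delta^2\leq\eps .
\]
By Dirichlet's theorem, every $\eps\in(0,1)$ has an admissible fraction. Necessarily $q\to\infty$ as $\eps\to0$. We put $d=|\delta|+\eps$, so that
\[
qd\leq2\sqrt\eps\leq2/q .
\]
Below, $O$ and $o$ refer to $\eps\to0$. They are uniform over admissible fractions and over the solutions considered.

\begin{lem}\label{dec}
We can write $Dw=DU+g(\theta)+{\cal R}$, where $U\in C^3(\Ttwo)$, $g=W'$ with $W$ of period $1/q$, and all these functions depend on $\eps$ only through $p/q$, so that:
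\begin{enumerate}
\item[(a)] $PU=0$, $\|U-w\|=o(1)$, and $\|\partial_x^jU\|=o(q^{j/3})$ for $j=1,2,3$;
\item[(b)] $\|W\|=o(d)$, and $\|g^{(j)}\|=O(q^{j-3})$ for $j=0,1,2$;
\item[(c)] $\|{\cal R}\|+\|{\cal R}_x\|=o(\eps)$;
\item[(d)] $g=nPf+\delta(Pa)'$. In particular $\|g''\|=o(1/q)$ and $g'=n(Pf)'+o(\delta)$.
\end{enumerate}
\end{lem}

\pf Let $S\Phi(t,x)=q^{-1}\int_0^q\Phi(t+s,x+\alpha s)\,ds$. The operators $S$ and $P$ have norm one and commute with each other and with derivatives, and $P^2=P$. Set
\[
U=(1-P)\big(n(1-S^3)u+a\big),\quad W=\delta Pw,\quad {\cal R}=n(1-P)S^3f .
\]
Then $g=DPw=nPf+\delta(Pa)'$, and the decomposition holds. Items (b) and (d) follow from (\ref{decay}), $|\delta|\leq q^{-2}$ and $\|Pw\|\leq\osc w$.

By unique ergodicity $\|Su\|\to0$, so $\|U-w\|\to0$. Next,
\[
(1-S)u=-\frac1q\int_0^q\!\!\int_0^T f(t+s,x+\alpha s)\,ds\,dT .
\]
This function is $C^3$, and unique ergodicity applied to $f_{xxx}$ shows that its third $x$-derivative is $o(q)$. Since $1-S^3=(1+S+S^2)(1-S)$, we get $\|U_{xxx}\|=o(q)$. The Landau--Kolmogorov inequality $\|\partial_x^jU\|\leq C\|U\|^{1-j/3}\|U_{xxx}\|^{j/3}$ completes (a).

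Finally, ${\cal R}=n(1-P)(S-P)^3f$. The norm $\|(S-P)\Phi\|$ is bounded both by $q|\delta|\,\|\Phi_x\|$ and by $\osc\Phi$. So $\|{\cal R}_x\|\leq2nq^2\delta^2\osc f_{xxx}=o(\eps)$, and $\|{\cal R}\|=O(\eps^{3/2})$. \qed

Define $\zeta$ by $y=\eps(\gamma+U+\zeta)$, and put $\nu_0=\delta+\gamma\eps$ and $\nu=\nu_0+\eps\zeta$. Then (\ref{ode}) becomes
\begin{equation}\label{nf}
\dot\theta=\nu+\eps U,\qquad \dot\zeta=g(\theta)+\eps N(t,x,\zeta),
\end{equation}
where
\[
N=(b_1-U_x)(\gamma+U+\zeta)+b_0+E .
\]
The term $E$ consists of ${\cal R}/\eps$ and the Taylor remainder of $H$. Since $H\in C^2$, for $|\zeta|\leq2$ we have $E=o(1)$, $E_x=o(1)$ and $E_\zeta=O(\eps)$.

Write a solution of the variational equation in the coordinates $(x,\zeta)$ as $\xi\,(1,\sigma)$. With $B=N_\zeta-U_x$, we have $\dot\xi=\eps(\sigma+U_x)\xi$ and
\begin{equation}\label{ric}
\dot\sigma=g'(\theta)+\eps\,(N_x+B\sigma-\sigma^2).
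\end{equation}
By Lemma \ref{dec}(a),
\[
N=o(q^{1/3}),\qquad B=b_1-2U_x+O(\eps)=o(q^{1/3}),\qquad N_x=o(q^{2/3}).
\]
So a solution with $|\zeta(t_0)|\leq1$ satisfies, for $|t-t_0|\leq2q$,
\begin{equation}\label{slow}
\begin{aligned}
\theta(t)-\theta(t_0)&=O(qd),\\
\zeta(t)-\zeta(t_0)&=O(q\|g\|)+o(\eps q^{4/3})=o(q^{-2/3}).
\end{aligned}
\end{equation}
We call an interval $[t_0,t_0+q]$ a {\em window}, and denote the mean over it by a bar. The coefficients $N$, $B$, $N_x$ may be large, but their means are not.

\begin{lem}\label{avg}
Along any curve in $|\zeta|\leq2$ which satisfies (\ref{slow}) on a window,
\[
\overline{U_x}=o(1),\quad \overline{N_x}=o(1),\quad \overline B=\mu+o(1),\quad \overline N=\mu\zeta(t_0)+o(1).
\]
Moreover, for $\Phi\in C^1(\Ttwo)$,
\begin{equation}\label{fine}
P\Phi=0\quad\Longrightarrow\quad\overline\Phi=O(qd\,\|\Phi_x\|).
\end{equation}
\end{lem}

\pf Compare the curve with the closed line $\theta=\theta(t_0)$. This gives (\ref{fine}), and also $\overline\Phi=\av\Phi+O(\osc\Phi)$ for continuous $\Phi$.

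In the four means we may drop $E$ and freeze $\zeta$ at $\zeta(t_0)$. The error is $o(1)$, because $\|b_{1x}-U_{xx}\|=o(q^{2/3})$. What remains is a sum of terms of two kinds. Terms containing no derivative of $U$ have $\osc=o(1)$, by uniform continuity and $\|U-w\|=o(1)$. The other terms have $x$-derivative $o(q)$, by Lemma \ref{dec}(a), so they too have $\osc=o(1)$. We may thus take means over the torus, and (\ref{means}) gives the stated values. \qed

\section{Perturbed travelling waves}

Our first result concerns an individual system and does not use (\ref{sym}). It is proved in Appendix A.

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}. There is a neighbourhood ${\cal N}$ of $\varphi^*$, independent of $\eps$, for which the following hold.
\begin{enumerate}
\item[(i)] Suppose (\ref{coh}) has no continuous solution. Then for each $C$ and all small $\eps>0$, no solution of (\ref{cb}) remains in $|\varphi-\varphi^*|\leq C\eps$ for all time. In particular, this region contains no invariant torus.
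\item[(ii)] Suppose (\ref{coh}) has a continuous solution and $c_-<c<c_+$. Then for all small $\eps>0$, (\ref{cb}) has exactly one invariant torus in $\Ttwo\times{\cal N}$. It is $C^1$ and normally hyperbolic, attracting if $\mu<0$ and repelling if $\mu>0$. Uniformly in $\Psi$,
\[
{\cal T}(\Psi,\eps)=\varphi^*+\eps\big(u(\Psi)-\lambda/\mu\big)+o(\eps).
\]
\item[(iii)] Suppose (\ref{coh}) has a continuous solution, and $c>c_+$ or $c<c_-$. Then there are open intervals of values of $\eps$, accumulating at $0$, for which (\ref{cb}) has no invariant torus in $\Ttwo\times{\cal N}$.
\end{enumerate}
If $\Lambda_+$ and $\Lambda_-$ are both finite, then (\ref{coh}) does have a continuous solution.
\end{thm}

Now fix any $V\neq0$ and $\varphi^*$. Say that $v=R_{\varphi^*}V$ is {\em persistent} for a class of functions if the following holds: whenever $F^\Psi,F^\varphi$ belong to the class and satisfy (\ref{sym}) and $M(\varphi^*)=0\neq M'(\varphi^*)$, system (\ref{cb}) has for all small $\eps>0$ a normally hyperbolic invariant torus, which tends to $\varphi^*$ as $\eps\to0$. In these terms, \cite[Theorem 5.1]{CL} states that Diophantine vectors are persistent for sufficiently smooth functions. Our second result is proved in Appendix B.

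\begin{thm}\label{classes}
With infima taken over $k\in\mathbb Z^2\setminus\{0\}$, the vector $v$ is persistent
\begin{enumerate}
\item[(a)] for $C^r$, with $r\geq3$ an integer, if and only if $\inf|k|^{r-2}|k\cdot v|>0$;
\item[(b)] for $C^\infty$ if and only if $\inf|k|^\tau|k\cdot v|>0$ for some $\tau$;
\item[(c)] for real analytic functions if and only if $\inf e^{\eta|k|}|k\cdot v|>0$ for all $\eta>0$;
\item[(d)] for trigonometric polynomials in $\Psi$ with smooth coefficients if and only if $k\cdot v\neq0$ for all $k\neq0$.
\end{enumerate}
No vector is persistent for the class $\bigcap_{s<3}C^s$. In all the negative statements, the counterexample has no invariant torus at all in a fixed neighbourhood of $\varphi^*$, for a sequence $\eps\to0$.
\end{thm}

\noindent{\bf Interpretation}

\vspace*{0.1in}\noindent
The lattice deflects the mean direction of the wave by an angle $c\eps+o(\eps)$. As $\eps$ decreases, the direction sweeps through resonances, and meets the resonant angle $\vartheta$ when $\eps\approx\vartheta/c$. At that moment the displacement of the wave across the closed lines obeys a pendulum equation, with damping $\eps|\mu|$ and stiffness $-\eps\,v^\perp\cdot\nabla f_\vartheta$. The condition $c_-<c<c_+$ says that all these pendulums are overdamped once $\eps$ is small. In case (iii) the wave still travels in nearly the same direction (Lemma \ref{trap}), but there is no torus to carry the motion.

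The $(\eps,\omega)$-plane discussed in \cite[section 5]{CL} can be examined in the same way. Taking $\omega=\kappa\eps^2$ adds $\kappa\eps$ to $F^\varphi$. This replaces $c$ by $c-\kappa/\mu$ and leaves $c_\pm$ unchanged. Hence tori at distance $O(\eps)$ exist for all small $\eps$ along {\em every} such parabola if and only if $\Lambda_+=\Lambda_-=0$. By Theorem \ref{classes}(a), three derivatives suffice exactly for the badly approximable directions, and four suffice for almost every direction.

Theorem \ref{classes} leaves no direction undecided. For an individual system, Theorem \ref{main} does not decide the equality cases $c=c_\pm$. In case (i), it does not exclude tori which approach $\varphi^*$ more slowly than $O(\eps)$.

\section{Examples}

Let $\chi(s)=\frac12\cos s\,(1+\cos s)$. For a function $h$ on $\Ttwo$, put
\[
{\cal E}h(\Psi,\varphi)=\sum_{j=0}^3\chi(\phi+j\pi/2)\,h((-J)^j\Psi).
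\]
This function satisfies (\ref{sym}), equals $h$ at $\varphi=\varphi^*$, and is as regular as $h$.

\subsection{Destruction in irrational directions}\label{irr}

Let $p_j/q_j$ be distinct reduced fractions with $q_j^2|\delta_j|\leq1/2$, where $\delta_j=\alpha-p_j/q_j$. By Hurwitz's theorem, every irrational $\alpha$ has such a sequence. Passing to a subsequence, assume that the $\delta_j$ have the same sign, that $\sum_{i<j}q_i=o(q_j)$, and that $\sum_{i>j}|\delta_i|=o(\delta_j)$. Put
\[
w_j=q_j^{-2}\sin2\pi(q_jx-p_jt),\qquad f=\frac1n\sum_jDw_j,
\]
\begin{equation}\label{ex}
F^\varphi=-\tfrac14\sin4\phi+{\cal E}f,\qquad F^\Psi=\kappa R_{\pi/2}V .
\end{equation}
Since
\begin{equation}\label{reg}
\|Dw_j\|_{C^s}=O(|\delta_j|\,q_j^{s-1}),
\end{equation}
these functions are $C^s$ for every $s<3$. Here $\mu=-1$, $w=\sum w_j$ and $c=\kappa+\lambda$, with $\lambda$ independent of $\kappa$. Choose $\kappa$ so that $\gamma=-\operatorname{sign}\delta_j$.

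{\em For each large $j$ there is $\eps\in[|\delta_j|/2,\,3|\delta_j|/2]$ for which (\ref{ex}) has no invariant torus in $|y|\leq y_0$.}

Indeed, $H$ is $C^2$ because $F^\Psi$ is constant, so Lemmas \ref{red} and \ref{area} apply. The fraction $p_j/q_j$ is admissible throughout this interval. Items (a)--(c) of Lemma \ref{dec} hold with
\[
U=\sum_{i<j}w_i,\qquad W=\delta_jw_j,\qquad {\cal R}=\sum_{i>j}Dw_i,
\]
because $\|U_{xxx}\|=O(\sum_{i<j}q_i)$ and $\|{\cal R}\|_{C^1}=O(\sum_{i>j}|\delta_i|)$. Since $\min g'=-4\pi^2|\delta_j|$, the claim follows from Lemma \ref{sweep} with $L=4\pi^2$ and $\eta=1/2$.

For instance, take $\alpha=\sum1/q_j$ with $q_1=2$ and $q_{j+1}=2^{q_j}$, and use the partial sums as fractions. Then (\ref{ex}) is real analytic.

\subsection{Destruction in rational directions}\label{rat}

After a quarter turn if necessary, a rational direction can be normalized to $v=(1,p/q)$. Take
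\[
F^\Psi=0,\qquad F^\varphi=-\tfrac14\sin4\phi-\frac\eps n\,{\cal E}(\sin2\pi q\theta).
\]
The change of variables of Lemma \ref{red} gives $H=-y-\eps\sin2\pi q\theta+O(y^2+\eps|y|)$. Suppose there are invariant tori in a small fixed neighbourhood of $y=0$ for a sequence $\eps\to0$. They lie in $|y|\leq2\eps$, because $H=0$ at the extrema of $y$. With $z=y/\eps$ and $s=\eps t$, the flow converges in $C^1$, for bounded $s$ and $z$, to that of the pendulum
\[
\theta_s=z,\qquad z_s=-z-\sin2\pi q\theta .
\]
The sections $t=0$ of the tori are invariant for the times $s\in\eps q\mathbb Z$. They are uniformly Lipschitz in $(\theta,z)$, by the order argument of Lemma \ref{area} applied at such times near a small fixed $\pm s_0$. A subsequence therefore converges to a graph which is invariant for the pendulum.

A non-constant orbit on this graph runs from one equilibrium to another of lower energy. All saddles have the same energy, which exceeds that of the sinks, so the orbit ends at a sink. The sinks are foci, since $8\pi q>1$, and an orbit spiralling into a focus cannot lie on a graph. Hence there is no invariant torus near $\varphi^*$ for any small $\eps>0$.

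{\Large\bf\flushleft Appendix}
\appendix

\section{Proof of Theorem \ref{main}}

\subsection*{The cohomological equation}

We use the Gottschalk--Hedlund theorem \cite{GH}: if $f$ is continuous, the linear flow is minimal, and $\int_0^Tf(\Psi_0+sv)\,ds$ is bounded in $T$ for one $\Psi_0$, then (\ref{coh}) has a continuous solution.

Suppose that for a sequence $\eps\to0$ some solution of (\ref{cb}) stays in $|\phi|\leq C\eps$. Along it, the integral of $F^\varphi$ over any interval of the original time is at most $2C$ in absolute value. A subsequence of these solutions converges on bounded intervals to a line, along which the integrals of $f$ obey the same bound. So $u$ exists, and (i) is proved.

Next suppose that $\Lambda_\pm<\infty$. If $|k\cdot v|\leq1$ and $|k|$ is large, then $p/q=-k_1/k_2$ is close to $\alpha$, and $k\cdot v=k_2\delta$. The Fourier coefficient $\hat f_k$ is also a coefficient of $Pf$, so (\ref{L2}) gives
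\[
2\pi|k_2\hat f_k|\leq\int_0^1|(Pf)'|\,d\theta\leq2\max(-(Pf)')\leq C|\delta| .
\]
Thus $|\hat f_k|/|k\cdot v|\leq Ck_2^{-2}$, and there are at most two such $k$ for each $k_2$. As $\sum|\hat f_k|<\infty$, the Fourier series of $u$ converges absolutely. This proves the last assertion of the theorem. From now on $u$ exists.

\subsection*{Trapping}

\begin{lem}\label{trap}
Fix $0<\eta<1/4$. For small $\eps$, a solution with $|\zeta(t_0)|\leq\eta$ satisfies $|\zeta(t)|<4\eta$ for all $t\geq t_0$. Any invariant torus in $|y|\leq y_0$ lies in $|\zeta|\leq4\eta$.
\end{lem}

\pf One of the intervals $[\eta,2\eta]$ and $[3\eta,4\eta]$ is at distance at least $\eta/2$ from $-\nu_0/\eps$. Call it $Z$. For $\zeta\in Z$ we have $|\nu|\geq\eps\eta/2$ and $d\leq|\nu|+(|\gamma|+2)\eps$. Hence $|\nu|\geq\eta'd$, with $\eta'>0$ independent of $\eps$.

Suppose that $\zeta(t)\in Z$ on an interval $[s_1,s_2]$ of length at most $1/\eps$. We claim that $\Gamma(t)=\int_{s_1}^tg(\theta)\,ds$ is $o(1)$ there. From (\ref{nf}),
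\begin{equation}\label{energy}
\frac d{dt}\Big(\Gamma\,(\nu-\tfrac12\eps\Gamma)-W(\theta)\Big)=\eps^2N\Gamma-\eps gU .
\end{equation}
Divide $[s_1,t]$ into windows and one shorter interval. On a window, $\Gamma$ varies by $O(q^{-2})$ and $\overline N=O(1)$. Also $\overline{gU}=O(d/q)$, by (\ref{fine}), since $P(gU)=0$ and $\|(gU)_x\|=O(q^{-2})$. As long as $|\Gamma|\leq\eta'$, the shorter interval contributes $o(q^{4/3})$ to $\int N\Gamma$ and $O(q^{-2})$ to $\int gU$. Integrating (\ref{energy}) and using $\|W\|=o(d)$, we get
\[
\tfrac12\eta'd\,|\Gamma(t)|\leq o(d)+C\eps^2\int_{s_1}^t|\Gamma|\,ds .
\]
Since $\eps\leq d$, Gronwall's inequality gives $\Gamma=o(1)$. In particular $|\Gamma|$ never reaches $\eta'$, and the claim follows. Lemma \ref{avg} now yields
\begin{equation}\label{drift}
\zeta(s_2)-\zeta(s_1)\leq\eps\mu\eta\,(s_2-s_1)+o(1).
\end{equation}

Consider an upward crossing of $Z$. If it lasts at most $1/\eps$, then (\ref{drift}) gives $\eta\leq o(1)$. Otherwise (\ref{drift}), applied to its last $1/\eps$ units of time, gives $0\leq\mu\eta+o(1)$. Both are impossible. Negative $\zeta$ are treated in the same way, and the first assertion follows.

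Suppose an invariant torus rises above $\zeta=4\eta$ at time $t$. Start the circle $\zeta=0$ at time $t-T$; its images stay in $|\zeta|<4\eta$. The set lying above this moving circle and below the torus is carried by the flow and stays in $|y|\leq y_0$. By Lemma \ref{area}(a), its area at time $t$ tends to zero as $T\to\infty$. But it contains the fixed open set between $\zeta=4\eta$ and the torus, a contradiction. The lower bound is proved likewise. \qed

\subsection*{Invariant cones}

A function $\beta(t,x,\zeta)$, periodic in $t$ and $x$, is a {\em barrier} if it is continuous, is $C^1$ along solutions, and satisfies
\[
\dot\beta<g'+\eps(N_x+B\beta-\beta^2).
\]
Solutions of (\ref{ric}) can cross a barrier only upwards.

\begin{lem}\label{cone}
Suppose $c_-<c<c_+$. There are $\eta_0,\ell>0$ such that for small $\eps$ there are barriers $\beta_1,\beta_2$ on $|\zeta|\leq\eta_0$ with $\beta_2-\beta_1\geq\ell$. There is also a periodic $C^1$ function $h_0(x)=o(1)$ with $h_0'(x)>\beta_2(0,x,h_0(x))$.
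\end{lem}

\pf We can fix $\eta_1\in(0,1)$ and $\kappa\in(0,\mu^2/4)$ so that, for all small $\eps$, one of the following holds:
\[
\mbox{(A)}\quad g'\geq-\kappa\eps;\qquad\qquad\mbox{(B)}\quad|\nu_0|\geq\eta_1d .
\]
Indeed, if (B) fails, then $|\delta|\leq\eps(|\gamma|+\eta_1)/(1-\eta_1)$, and $\gamma\delta<0$ provided $\eta_1<|\gamma|$. By (\ref{L2}) and Lemma \ref{dec}(d), $\max(-g')\leq(\Lambda_\pm/n+o(1))|\delta|$, where $\pm$ is the sign of $-\delta$. If $c\neq0$, then $|\gamma|\Lambda_\pm/n=|c|\Lambda_\pm<\mu^2/4$. If $c=0$, both $\Lambda_\pm$ are finite. In either case (A) holds for suitable $\kappa$ when $\eta_1$ is small. Put $\eta_0=\eta_1/10$.

\medskip\noindent{\em Step 1: change of frame.} We construct continuous functions $\sigma_0$, $m$, $Q_0$, $Q_1$ of $(t,x,\zeta)$, with $2/3\leq m\leq2$, such that the equation for $\tau=m(\sigma-\sigma_0)$ has right side at least $\eps(Q_0+Q_1\tau-\tau^2/m)$. They will satisfy
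\begin{equation}\label{Q}
Q_0=o(q^{2/3}),\qquad Q_1=o(q^{1/3}),\qquad\overline{Q_1}=\mu+o(1),
\end{equation}
together with $\overline{Q_0}=-\kappa+o(1)$ in case (A), and $\overline{Q_0}=o(1)$ in case (B).

In case (A), take $\sigma_0=0$, $m=1$, $Q_0=N_x-\kappa$ and $Q_1=B$.

In case (B), we use the chord between two near returns of the orbit. Given a solution, the translates $x_\pm(t)=x(t\pm q)\mp p$, $\zeta_\pm(t)=\zeta(t\pm q)$ are also solutions. By (\ref{slow}), and by (\ref{fine}) applied to $U$,
\begin{equation}\label{Delta}
\Delta:=x_+-x_-=\int_{t-q}^{t+q}(\nu+\eps U)\,ds=2q\nu(t)(1+\rho),
\end{equation}
where $\rho=O(q\|g\|+\eps q^{4/3})=o(1)$. Put
\[
\sigma_0=\frac{\zeta_+-\zeta_-}{\Delta},\qquad m=\Big(\frac{\Delta}{2q\nu_0}\Big)^2 .
\]
Since $|\nu/\nu_0-1|\leq1/10+o(1)$, we have $2/3\leq m\leq2$. By (\ref{slow}),
\begin{equation}\label{s0}
\sigma_0=O\big((q^{-3}+\eps q^{1/3})/d\big).
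\end{equation}
Let $[\,\cdot\,]$ denote the mean, at fixed $t$, over the segment from $(x_-,\zeta_-)$ to $(x_+,\zeta_+)$. Subtracting the equations of the two solutions gives
\[
\dot\Delta=\eps(\sigma_0+[U_x])\Delta,\qquad
\dot\sigma_0=[g']+\eps([N_x]+[B]\sigma_0-\sigma_0^2).
\]
Hence $\dot\tau=\eps(Q_0+Q_1\tau-\tau^2/m)$ exactly, with $Q_1=B+2[U_x]$ and
\[
Q_0=m\Big(\frac{g'-[g']}\eps+(B-[B])\sigma_0+N_x-[N_x]\Big).
\]
We estimate the three parts of $Q_0$ in turn.

The midpoint $\theta_*$ of the segment satisfies $\theta_*-\theta(t)=O(q\eps)$, because $\dot\theta=\delta+O(\eps)$ and the contributions of $\delta$ cancel. So $g'(\theta)-g'(\theta_*)=o(\eps)$, by Lemma \ref{dec}(d). The same item, with $\Delta=O(\sqrt\eps)$ and $|\delta|\leq\sqrt\eps/q$, gives
\[
[g']-g'(\theta_*)=O\big(\|(Pf)'''\|\Delta^2+\|(Pa)'''\|\,|\delta\Delta|\big)=o(\eps).
\]
Thus $(g'-[g'])/\eps=o(1)$.

Next, $B-[B]=o(q^{2/3})\,qd+O(\eps)=o(q^{5/3}d)$. By (\ref{s0}), $(B-[B])\sigma_0=o(1)$.

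Finally, each fixed convex combination of $(x_\pm,\zeta_\pm)$ satisfies (\ref{slow}). By Lemma \ref{avg}, $N_x$, $[N_x]$ and $[U_x]$ therefore have window means $o(1)$. Since $\dot m=2\eps(\sigma_0+[U_x])m$, (\ref{s0}) shows that $m$ varies by $O(q^{-2/3})$ on a window. So $m(N_x-[N_x])$ also has mean $o(1)$. This gives (\ref{Q}) and $\overline{Q_0}=o(1)$.

\medskip\noindent{\em Step 2: the barriers.} Fix $\tau_1<\tau_2<0$ so close to $\mu/2$ that
\[
\mu\tau_i-\tau_i^2>\kappa,\qquad \mu\tau_i-\tfrac32\tau_i^2>0 .
\]
Along the solution through a given point, define
\[
K_i(t)=\eps\int_0^q(1-s/q)\,(Q_0+Q_1\tau_i)(t+s)\,ds=o(q^{-1/3}).
\]
Then $\dot K_i=\eps(\overline{Q_0}+\overline{Q_1}\tau_i-Q_0-Q_1\tau_i)$ and $Q_1K_i=o(1)$. For $\tau=\tau_i-K_i$ it follows that
\[
\eps(Q_0+Q_1\tau-\tau^2/m)-\dot\tau=\eps\big(\overline{Q_0}+\mu\tau_i-\tau_i^2/m+o(1)\big)>0 .
\]
So $\beta_i=\sigma_0+(\tau_i-K_i)/m$ are barriers, and we may take $\ell=(\tau_2-\tau_1)/3$.

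\medskip\noindent{\em Step 3: the initial curve.} In case (A), take $h_0=0$. In case (B), define $h_0$ by
\[
(\nu_0+\eps h_0)^2=\nu_0^2+2\eps W(x),
\]
with $\nu_0+\eps h_0$ of the same sign as $\nu_0$. Then $h_0=O(\|W\|/d)=o(1)$ and $h_0'=g/\nu$. At points of this curve, Lemma \ref{avg} and $\|g'\|qd=o(d)$ give $\zeta_+-\zeta_-=2q(g+o(d))$. So $\sigma_0=(g/\nu+o(1))/(1+\rho)$, by (\ref{Delta}). Landau's inequality gives $\|g\|^2\leq2\|W\|\,\|g'\|=o(dq^{-2})$, and hence
\[
\rho\,g/\nu=O\big(q\|g\|^2/d+q^{4/3}\|g\|\big)=o(1).
\]
Thus $\sigma_0=h_0'+o(1)$. In both cases $h_0'-\beta_2=-\tau_2/m+o(1)>0$. \qed

\subsection*{Proof of (ii)}

Fix a small $\eps$; constants may now depend on it. Start the circle $\zeta=h_0(x)$ at $t=0$. By Lemma \ref{trap}, its images stay in $|\zeta|<\eta_0/2$. Their slopes stay above $\beta_2$. They are also bounded above, because the right side of (\ref{ric}) is negative for large $|\sigma|$. The images are therefore uniformly Lipschitz graphs $\zeta=h(t,x)$.

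By Lemma \ref{area}(a), the area between $h(t,\cdot)$ and $h(t+1,\cdot)$ decays exponentially. So $h(t+j,\cdot)$ converges as $j\to\infty$ through the integers, first in $L^1$ and then, by the Lipschitz bound, uniformly. The limit is an invariant torus. It is unique by Lemma \ref{area}(b). On it $\zeta=o(1)$, by Lemma \ref{trap}, and Lemma \ref{red} turns this into the stated expansion of ${\cal T}$.

At a point of the torus, consider the limits of slopes of chords which lie in sections $t=\mbox{const}$ and shrink to that point. These limit slopes are bounded and are at least $\beta_2$. Since the flow is $C^1$, equation (\ref{ric}) carries limit slopes to limit slopes, for all positive and negative times.

Along each orbit of the torus there is also a uniformly bounded solution $\sigma^s\leq\beta_1$ of (\ref{ric}). To obtain it, solve backwards from $\sigma(T)=\beta_1(T)$ and let $T\to\infty$ along a subsequence. Suppose $\sigma<\tilde\sigma$ were two limit slopes at one point. The ratio $(\tilde\sigma-\sigma)/(\tilde\sigma-\sigma^s)$ would lie in $(0,1)$ for all time, and would have logarithmic derivative $-\eps(\sigma-\sigma^s)\leq-\eps\ell$. This is impossible as $t\to-\infty$. So the limit slope $\sigma$ is unique at every point, and the torus has a continuous $x$-derivative. By invariance it is $C^1$.

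Let $\xi(1,\sigma)$ and $\xi^s(1,\sigma^s)$ be the corresponding solutions of the variational equation, with $\xi=\xi^s=1$ initially. After a time $T\geq0$,
\[
\xi^s/\xi\leq e^{-\eps\ell T},\qquad \xi^s\xi\leq Ce^{\eps\mu T/2}.
\]
The second bound follows from Lemma \ref{area}(a) and $\ell\leq\sigma-\sigma^s\leq C$. Multiplying the two bounds shows that $\xi^s$ decays exponentially. Thus normal vectors contract exponentially, both absolutely and relative to tangent vectors. The section $t=0$ is a normally hyperbolic attracting circle of the return map, and (ii) follows.

\subsection*{Proof of (iii)}

The next lemma, like Lemmas \ref{avg} and \ref{trap}, uses only the conclusions of Lemmas \ref{red} and \ref{area} and items (a)--(c) of Lemma \ref{dec}.

\begin{lem}\label{sweep}
Let $0<\eta<1$ and $4|\gamma|L>(1+\eta)\mu^2$. Consider a sequence $p/q\to\alpha$ such that $\gamma\delta<0$, $\min g'\leq-L|\delta|$, and $p/q$ is admissible for every $\eps$ in
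\[
I=\big[(1-\eta)|\delta/\gamma|,\ (1+\eta)|\delta/\gamma|\big].
\]
For all but finitely many of these fractions, $I$ contains an open interval on which there is no invariant torus in $|y|\leq y_0$.
\end{lem}

\pf By Lemma \ref{area}(b), it suffices to find one such $\eps$. Suppose instead that a torus exists for every $\eps\in I$. It depends continuously on $\eps$, and $\zeta=o(1)$ on it by Lemma \ref{trap}.

Let $x_0$ minimize $g'$, and follow the solution on the torus with $x(0)=x_0$. For $0\leq t\leq q$ it stays within $O(q\eps)=o(1)$ of a line of slope $\alpha$. Since $U=w+o(1)$ and $\av w=0$, unique ergodicity gives $\int_0^tU\,ds=o(q)$. Hence
\[
\theta(t)-x_0=\nu_0t+o(q\eps),\qquad 0\leq t\leq q .
\]
At the two ends of $I$ we have $\nu_0=\pm\eta\delta$. So $\theta(q)=x_0$ for some $\eps\in I$, and for this $\eps$ the solution has period $q$. It follows that $\nu_0=o(\eps)$, and then that $\theta(t)-x_0=o(q\eps)$ for all $t$. As $\|g''\|=O(1/q)$,
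\[
g'(\theta(t))\leq-L|\delta|+o(\eps)\leq-\eps\Big(\frac{L|\gamma|}{1+\eta}-o(1)\Big).
\]

The torus is Lipschitz, so a limit slope provides a bounded solution $\sigma$ of (\ref{ric}) along this orbit. Define the $q$-periodic functions
\[
k_0=\eps\int_0^t(N_x-\overline{N_x})\,ds=o(q^{-1/3}),\qquad k_1=\eps\int_0^t(B-\overline B)\,ds=o(1),
\]
and put $\tau=e^{-k_1}(\sigma-k_0)$. By Lemma \ref{avg},
\begin{align*}
e^{k_1}\dot\tau&=g'+\eps\big(\overline{N_x}+(B-\overline B)k_0+\overline B\sigma-\sigma^2\big)\\
&\leq\eps\Big(\frac{\mu^2}4-\frac{L|\gamma|}{1+\eta}+o(1)\Big).
\end{align*}
The right side is at most a negative constant, so $\tau$ is unbounded. This is a contradiction. \qed

Now suppose $c>c_+$ or $c<c_-$. Then $c\neq0$ and $4|\gamma|\Lambda_\pm/n>\mu^2$, where $\pm$ is the sign of $c$. Choose $L<\Lambda_\pm/n$ and $\eta\in(0,1)$ with $4|\gamma|L>(1+\eta)\mu^2$. By (\ref{L2}) and (\ref{decay}), there is a sequence $p/q\to\alpha$ with $\gamma\delta<0$ along which $g=nPf+\delta(Pa)'$ satisfies $\min g'\leq-L|\delta|$. By (\ref{decay}) again, $L|\delta|\leq o(q^{-2})+o(\delta)$, so $q^2\delta\to0$. These fractions are therefore eventually admissible throughout $I$, and Lemma \ref{sweep} proves (iii). In both (ii) and (iii), ${\cal N}$ is any neighbourhood of $\varphi^*$ on which $|y|\leq y_0$ for small $\eps$. \qed

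\section{Proof of Theorem \ref{classes}}

Each of the conditions (a)--(d) implies that $\alpha$ is irrational. For sufficiency it is then enough, by Theorem \ref{main} and (\ref{L2}), to show that $\|(Pf)'\|=o(\delta)$ as $p/q\to\alpha$.

In case (a), $|\delta|\geq Kq^{1-r}$ for some $K>0$, while $\|(Pf)'\|=o(q^{1-r})$ by (\ref{decay}). Case (b) follows from (a). In case (c), $(Pf)'$ contains only Fourier modes with $|k|\geq q$, so $\|(Pf)'\|\leq Ce^{-\eta q}$ for some $\eta>0$, and this is $o(\delta)$. In case (d), $Pf=0$ for large $q$.

For necessity, section \ref{rat} deals with rational directions, since that example belongs to all the classes. Let $\alpha$ be irrational. Dividing $k$ by the greatest common divisor of its entries increases neither $|k|$ nor $|k\cdot v|$. So if the condition in (a), (b) or (c) fails, there is a sequence of distinct reduced fractions with, respectively,
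\[
|\delta_j|\leq2^{-j}q_j^{1-r},\qquad |\delta_j|\leq q_j^{-j},\qquad |\delta_j|\leq e^{-\eta q_j}\ \mbox{ for some }\eta>0 .
\]
In each case $q_j^2|\delta_j|\leq1/2$ for large $j$, so section \ref{irr} applies to a subsequence. The perturbation (\ref{ex}) is $C^r$ in the first case and $C^\infty$ in the second, by (\ref{reg}). It is analytic in the third, because its Fourier coefficients decay exponentially. Finally, for an arbitrary irrational $\alpha$, section \ref{irr} gives a counterexample in $\bigcap_{s<3}C^s$. \qed

\end{document}
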